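\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Surjunctivity of mixing subshifts]{Surjunctivity of topologically mixing subshifts over groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the topologically mixing subshifts over a group $G$ are all surjunctive if and only if $G$ is locally finite. In particular, some topologically mixing subshift over $\Z$ carries an injective cellular automaton which is not surjective. This answers a question of Ceccherini-Silberstein and Coornaert.
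\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Fix a group $G$ and a finite set $A$. A \emph{configuration} is a map $x\colon G\to A$. The space $A^G$ of configurations is compact for the product topology, and $G$ acts on it by $(gx)(h)=x(g^{-1}h)$. By a \emph{subshift over $G$} we mean a nonempty closed invariant subset $X$ of such a space. A \emph{cellular automaton} between subshifts is a continuous equivariant map. Following Gottschalk \cite{gottschalk}, we call $X$ \emph{surjunctive} when every injective cellular automaton $\tau\colon X\to X$ is onto.

The subshift $X$ is \emph{topologically mixing} if, whenever $U$ and $V$ are nonempty open subsets of $X$, the set $U\cap gV$ is nonempty for all but finitely many $g\in G$. Thus two finite patterns of $X$ can be realized in one configuration as soon as they are far enough apart. \emph{Strong irreducibility} is the stronger requirement that the separation needed be independent of the patterns.

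There are two classical sources of surjunctivity. The first is the density of periodic configurations, which accounts for irreducible sofic subshifts over $\Z$. The second is entropy. Ceccherini-Silberstein and Coornaert \cite{cc-myhill} showed that, over an amenable group, entropy drops strictly when one passes from a strongly irreducible subshift to a proper subshift. They deduced that strongly irreducible subshifts over amenable groups are surjunctive. This was extended to sofic groups, under additional hypotheses, in \cite{ccl}.

In the opposite direction, Weiss \cite{weiss} found a non-surjunctive subshift of finite type over $\Z$, which is not irreducible, and a topologically mixing one over $\Z^2$. In 2011, Ceccherini-Silberstein and Coornaert \cite[Question 3]{cc-periodic} asked whether every topologically mixing subshift over $\Z$ is surjunctive. We have found no answer in the literature. The recent paper \cite{ccs} deals with subshifts of finite type, whereas a counterexample cannot even be sofic.

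We show that the answer is negative, and we settle the corresponding question over every group. Recall that $G$ is \emph{locally finite} if each of its finite subsets generates a finite subgroup.

\begin{theorem}
\label{t:main}
For a group $G$, the three assertions below are equivalent:
\begin{enumerate}[{\rm (a)}]
\item $G$ is locally finite;
\item every subshift over $G$ is surjunctive;
\item every topologically mixing subshift over $G$ is surjunctive.
\end{enumerate}
\end{theorem}

The content of the theorem is that (c) implies (a). Over $\Z$, we let several species of particles travel at different speeds, and we keep the configurations in which all species never meet at one site at a positive time. A meeting is allowed at time zero, and such a configuration has no preimage. Future meetings correspond to arithmetic progressions, and no progression can join two patterns that are far apart. This gives mixing. A torsion group contains no copy of $\Z$, so in that case we make the particles travel around a tree which is drawn in the configuration itself.

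Over $\Z$, the amount of mixing can be measured. Write $L(X)$ for the set of finite words occurring in configurations of $X$. We say that $f$ is a \emph{gap function} for $X$ if, for all $n\geq1$, all $u,v\in L(X)$ of length at most $n$, and all integers $N\geq f(n)$, there is a word $w$ of length $N$ with $uwv\in L(X)$. A subshift with a gap function is topologically mixing.

\begin{theorem}
\label{t:linear}
For every $\varepsilon>0$, there is a non-surjunctive subshift over $\Z$ having $n\mapsto\varepsilon n$ as a gap function.
\end{theorem}

Much smaller gaps do force surjunctivity, even when they are unbounded.

\begin{proposition}
\label{p:log}
Suppose that a subshift $X$ over $\Z$ has a gap function $f$ with $f(n)\leq c\log n$ for all large $n$, where $c>0$ and $3c\ent(X)<1$. Then every proper subshift of $X$ has entropy less than $\ent(X)$, and $X$ is surjunctive.
\end{proposition}

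This proposition is included for comparison, and its method is not new. It follows the scheme of \cite[Proposition 4.2 and Corollary 4.3]{cc-myhill}, and the role of logarithmic gaps for measures of maximal entropy was identified by Pavlov \cite{pavlov1,pavlov2}. We do not decide what happens for sublinear gap functions that are too large for Proposition \ref{p:log}. We only show that the automata behind Theorem \ref{t:linear} give no counterexample there (Proposition \ref{p:optimal}).

Two ingredients of our constructions have earlier uses. Kwietniak and Oprocha \cite{ko} forbade arithmetic progressions in order to separate mixing from multiple recurrence properties. Letting a static layer draw the paths along which another layer evolves goes back to Kari \cite{kari}, and running a tape along both sides of a path is the familiar conveyor belt construction.

Section \ref{s:background} fixes notation and recalls some standard facts. Theorem \ref{t:linear} is proved in Section \ref{s:progressions}. Section \ref{s:trees} transfers the construction to one-ended groups, and Section \ref{s:proof} completes the proof of Theorem \ref{t:main}. Small gap functions are treated in Section \ref{s:small}.

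\section{Background material}
\label{s:background}

\subsection{General notation}
For a subshift $X\subset A^G$ and a subset $\Omega\subset G$, we put $X_\Omega=\{x|_\Omega : x\in X\}$. The length of a word $u$ is $|u|$. For a subshift over $\Z$, we write $L_n(X)$ for the set of words of length $n$ in $L(X)$. Two subshifts of $A^\Z$ with the same words are equal.

\subsection{Cellular automata}
By the Curtis--Hedlund theorem, a cellular automaton $\tau\colon X\to Y$ has a \emph{memory set}. This is a finite set $M\subset G$ such that $\tau(x)(g)$ is determined by $x|_{gM}$ for all $x$ and $g$. The image $\tau(X)$ is a subshift. If $\tau$ is injective, then $\tau^{-1}\colon\tau(X)\to X$ is a cellular automaton, by compactness. See \cite{cc-book}.

\subsection{Mixing}
\label{ss:mixing}
Cylinders form a base for the topology of $A^G$. Hence $X$ is topologically mixing exactly when it has the following property. For every finite set $\Omega\subset G$ and all $x_1,x_2\in X$, there exists, for all but finitely many $g\in G$, a configuration $x\in X$ such that
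\begin{equation}
\label{e:mixing}
x|_\Omega=x_1|_\Omega\quad\text{and}\quad x|_{g\Omega}=(gx_2)|_{g\Omega}.
\end{equation}
It is enough to check this for $x_1$ and $x_2$ in a dense subset of $X$.

\subsection{Entropy}
The entropy of a subshift $X$ over $\Z$ is
\begin{equation}
\label{e:entropy}
\ent(X)=\lim_{n\to\infty}\frac{\log|L_n(X)|}{n}=\inf_{n\geq1}\frac{\log|L_n(X)|}{n}.
\end{equation}
It is preserved by bijective cellular automata. See \cite[Chapter 4]{lm}.

\subsection{Ends}
\label{ss:ends}
Let $H$ be a group with a finite symmetric generating set $S$, where $1_H\notin S$. Its Cayley graph $\Gamma$ has vertex set $H$ and edges $\{g,gs\}$, for $g\in H$ and $s\in S$. We write $\dist$ for the graph distance. The group is \emph{one-ended} if removing any finite set of vertices from $\Gamma$ leaves exactly one infinite component.

By Stallings' theorem \cite{stallings}, a finitely generated group with more than one end splits nontrivially over a finite subgroup, as an amalgamated product or an HNN extension. Such a group has an element of infinite order. Consequently, every infinite finitely generated torsion group is one-ended.

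\section{Subshifts without progressions}
\label{s:progressions}

Fix an integer $k\geq3$, and let $A_k$ be the set of all subsets of $\{0,1,\dots,k-1\}$. We read $j\in x(i)$ as saying that a particle of species $j$ occupies the site $i$. The symbol $\{0,1,\dots,k-1\}$ is called \emph{full}.

\begin{definition}
Let $t\geq0$ be an integer. A configuration $x\in A_k^\Z$ has a \emph{progression of step $t$} if there is an $i\in\Z$ such that
\[
j\in x(i+jt)\quad\text{for all } 0\leq j\leq k-1.
\]
We denote by $P_k$ the set of configurations having no progression of any step $t\geq1$.
\end{definition}

The set $P_k$ is a subshift, since it is defined by forbidding finite patterns and contains the configuration with constant value $\varnothing$. A progression of step $0$ is just an occurrence of the full symbol, and this is not forbidden.

Define a cellular automaton $\tau_k\colon A_k^\Z\to A_k^\Z$ by
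\begin{equation}
\label{e:tau}
\tau_k(x)(i)=\{\,j : j\in x(i+j)\,\}.
\end{equation}
It moves each particle of species $j$ by $j$ sites to the left, so it is bijective.

\begin{lemma}
\label{l:invariant}
One has $\tau_k(P_k)\subset P_k$. The full symbol occurs in some configuration of $P_k$, but in no configuration of $\tau_k(P_k)$.
\end{lemma}

\begin{proof}
By \eqref{e:tau}, we have $j\in\tau_k(x)(i+jt)$ if and only if $j\in x(i+j(t+1))$. Hence $\tau_k(x)$ has a progression of step $t$ if and only if $x$ has one of step $t+1$. If $x\in P_k$, it follows that $\tau_k(x)$ has no progression of any step $t\geq0$. Thus $\tau_k(x)$ lies in $P_k$ and omits the full symbol.

Now consider the configuration which is full at $0$ and equal to $\varnothing$ elsewhere. It lies in $P_k$, because a progression of positive step uses $k$ distinct nonempty sites.
\end{proof}

\begin{lemma}
\label{l:padding}
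Let $u,v\in L(P_k)$ have length at most $n$, and let $N$ be an integer with $N\geq 2n/(k-2)$. Then the configuration
\[
x=\cdots\varnothing\,\varnothing\;u\;\varnothing^N\,v\;\varnothing\,\varnothing\cdots
\]
belongs to $P_k$.
\end{lemma}

\begin{proof}
Assume that $x$ has a progression of step $t\geq1$. Each of its $k$ sites carries a nonempty symbol, so it lies in the displayed copy of $u$ or in that of $v$. The sites cannot all lie in $u$, for then every configuration in which $u$ occurs would have a progression of step $t$, contrary to $u\in L(P_k)$. For the same reason they cannot all lie in $v$.

Therefore the first $p$ sites lie in $u$ and the last $k-p$ lie in $v$, for some $1\leq p\leq k-1$. Two consecutive sites are separated by the block $\varnothing^N$, which gives $t>N$. We also have
\[
(p-1)t\leq n-1\quad\text{and}\quad(k-p-1)t\leq n-1.
\]
Adding these inequalities yields $(k-2)t<2n\leq(k-2)N$, which contradicts $t>N$.
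\end{proof}

\begin{proof}[Proof of Theorem \ref{t:linear}]
Take $k\geq3$ with $2/(k-2)\leq\varepsilon$. By Lemma \ref{l:padding}, the map $n\mapsto\varepsilon n$ is a gap function for $P_k$. By Lemma \ref{l:invariant}, the automaton $\tau_k$ restricts to an injective cellular automaton $P_k\to P_k$ which is not onto.
\end{proof}

\section{Subshifts carried by one-ended trees}
\label{s:trees}

Throughout this section, $H$ is a one-ended finitely generated group, and $S$ and $\Gamma$ are as in Subsection \ref{ss:ends}. We fix a cyclic order on $S$.

A \emph{dart} is a pair $e=(g,s)\in H\times S$. Its \emph{tail} is $g$, its \emph{head} is $gs$, and its \emph{reverse} is $\bar e=(gs,s^{-1})$. We identify a subgraph of $\Gamma$ without isolated vertices with its set $T$ of darts, which is closed under reversal. The \emph{contour map} $\varphi_T\colon T\to T$ is given by
\[
\varphi_T(g,s)=(gs,s'),
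\]
where $s'$ is the first element after $s^{-1}$ in the cyclic order for which $(gs,s')\in T$. Here $s^{-1}$ itself is tried last. The map $\varphi_T$ is the reversal followed by a cyclic permutation of the darts of $T$ with a given tail, so it is a bijection. It commutes with left translations, in the sense that $\varphi_{gT}(ge)=g\varphi_T(e)$.

Suppose now that $T$ is a tree and that $e\in T$. Deleting the edge underlying $e$ leaves two components. The one containing the head of $e$ is called the \emph{branch} of $e$. We call $T$ \emph{one-ended} if it is infinite and, for each $e\in T$, either $e$ or $\bar e$ has a finite branch.

\begin{lemma}
\label{l:contour}
Let $T$ be a tree in $\Gamma$.
\begin{enumerate}[{\rm (i)}]
\item If $e\in T$ has a finite branch $C$, then there is an $m\geq1$ such that the sequence $e,\varphi_T(e),\dots,\varphi_T^m(e)$ ends with $\bar e$ and lists $e$, $\bar e$ and the darts of $C$, each exactly once. This sequence depends only on $e$ and on the darts of $T$ whose tail is in $C$.
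\item If $T$ is one-ended, then every finite set of vertices of $T$ is contained in a finite branch, and $i\mapsto\varphi_T^i(e)$ is a bijection from $\Z$ onto $T$ for each $e\in T$.
\end{enumerate}
\end{lemma}

The sequence in (i) will be called the \emph{excursion} of $e$.

\begin{proof}
For (i), we use induction on the number of vertices of $C$. Let $f_1,\dots,f_q$ be the darts of $T$ other than $\bar e$ whose tail is the head of $e$, listed in cyclic order starting after $\bar e$. If $q=0$, then $\varphi_T(e)=\bar e$. Otherwise
\[
\varphi_T(e)=f_1,\qquad\varphi_T(\bar f_i)=f_{i+1}\quad(1\leq i<q),\qquad\varphi_T(\bar f_q)=\bar e.
\]
The required sequence consists of $e$, then the excursions of $f_1,\dots,f_q$, then $\bar e$. In computing it, we only apply $\varphi_T$ to darts whose head is in $C$. This gives the last assertion of (i).

For (ii), choose a ray $v_0,v_1,\dots$ in $T$, which exists by K\H{o}nig's lemma. The dart from $v_n$ to $v_{n+1}$ has an infinite branch, so its reverse has a finite one. This finite branch contains every vertex within distance $n$ of $v_0$ in $T$, which proves the first claim. By (i), any two darts of $T$ then lie in a common excursion. So the bijection $\varphi_T$ has a single orbit, and this orbit is infinite.
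\end{proof}

We now encode subgraphs whose darts are labelled by elements of $A_3$. Take a new symbol $*$ and put $B=(A_3\cup\{*\})^S$. For $y\in B^H$, set
\[
T(y)=\{(g,s) : y(g)(s)\neq *\},
\]
and call $\lambda_y(g,s)=y(g)(s)$ the \emph{label} of the dart $(g,s)\in T(y)$. The configurations $y$ for which $T(y)$ is closed under reversal form a subshift $Z\subset B^H$. Define $\sigma\colon Z\to Z$ by $T(\sigma(y))=T(y)$ and
\begin{equation}
\label{e:sigma}
\lambda_{\sigma(y)}(e)=\bigl\{\,j\in\{0,1,2\} : j\in\lambda_y\bigl(\varphi_{T(y)}^{\,j}(e)\bigr)\bigr\}.
\end{equation}
The map $\sigma$ is equivariant, and $\sigma(y)(g)$ depends only on the values of $y$ within distance $2$ of $g$. Thus $\sigma$ is a cellular automaton. It is injective because $\varphi_{T(y)}$ is a bijection.

If $T(y)$ is a one-ended tree and $e\in T(y)$, we call the configuration
\[
i\longmapsto\lambda_y\bigl(\varphi_{T(y)}^{\,i}(e)\bigr)
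\]
in $A_3^\Z$ the \emph{contour word} of $y$. By Lemma \ref{l:contour}(ii), it lists all the labels of $y$, and changing $e$ only shifts it.

\begin{definition}
A configuration $y\in Z$ is \emph{admissible} if $T(y)$ is a one-ended tree and the contour word of $y$ lies in $P_3$. We denote by $Y$ the closure of the set of admissible configurations.
\end{definition}

Admissibility is invariant under $H$. A ray labelled along its contour by any element of $P_3$ is admissible. Hence $Y$ is a subshift.

\begin{proposition}
\label{p:tree-nonsurj}
The subshift $Y$ is not surjunctive.
\end{proposition}

\begin{proof}
Let $y$ be admissible. Comparing \eqref{e:sigma} with \eqref{e:tau}, we see that the contour word of $\sigma(y)$ is the image under $\tau_3$ of the contour word of $y$. By Lemma \ref{l:invariant}, the configuration $\sigma(y)$ is admissible and has no full label.

By continuity, $\sigma(Y)\subset Y$ and no element of $\sigma(Y)$ has a full label. Lemma \ref{l:invariant} also provides an admissible configuration which does have a full label. So the restriction of $\sigma$ to $Y$ is injective and not onto.
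\end{proof}

To prove that $Y$ is mixing, we shall join two labelled branches outside two given finite sets. The following lemma provides room for this. For a finite set $K\subset H$, let $\widehat K$ be the union of $K$ and of the finite components of $\Gamma\setminus K$. It is a finite set, and its complement is connected since $H$ is one-ended.

\begin{lemma}
\label{l:room}
Let $K_1,K_2\subset H$ be finite, and let $r_1\notin\widehat K_1$ and $r_2\notin\widehat K_2$. Then, for all but finitely many $g\in H$, the sets $\widehat K_1$ and $g\widehat K_2$ are disjoint, and the graph
\[
W_g=\Gamma\setminus\bigl(\widehat K_1\cup g\widehat K_2\bigr)
\]
is connected and contains $r_1$ and $gr_2$.
\end{lemma}

\begin{proof}
For $i=1,2$, choose a finite connected set $D_i\subset H\setminus\widehat K_i$ containing $r_i$ and all the vertices outside $\widehat K_i$ that are adjacent to $\widehat K_i$. For all but finitely many $g$, the sets $\widehat K_1\cup D_1$ and $g(\widehat K_2\cup D_2)$ are disjoint. For such a $g$, both $D_1$ and $gD_2$ are contained in $W_g$.

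Join two given vertices of $W_g$ by a path in $\Gamma$. Each maximal passage of this path through $\widehat K_1$ is preceded and followed by a vertex of $D_1$, so it can be replaced by a path in $D_1$. Next, replace in the same way each maximal passage through $g\widehat K_2$ by a path in $gD_2$. The result is a walk in $W_g$ with the same endpoints.
\end{proof}

\begin{proposition}
\label{p:tree-mixing}
The subshift $Y$ is topologically mixing.
\end{proposition}

\begin{proof}
Let $\Omega\subset H$ be finite and let $y_1,y_2$ be admissible. By Subsection \ref{ss:mixing}, it suffices to construct, for all but finitely many $g$, an admissible configuration $y$ which agrees with $y_1$ on $\Omega$ and with $gy_2$ on $g\Omega$.

For $i=1,2$, Lemma \ref{l:contour}(ii) gives a dart $e_i\in T(y_i)$ whose branch $C_i$ is finite and contains all the vertices of $T(y_i)$ lying in $\Omega$. Let $r_i$ be the tail of $e_i$, and let $K_i$ be the union of $\Omega$ and the vertex set of $C_i$. The branch of $\bar e_i$ is infinite, connected, disjoint from $K_i$, and contains $r_i$. Hence $r_i\notin\widehat K_i$. Let $u_i\in L(P_3)$ be the word formed by the labels of $y_i$ along the excursion of $e_i$, and put $n=\max(|u_1|,|u_2|)$.

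All but finitely many $g\in H$ satisfy both the conclusion of Lemma \ref{l:room} and the inequality
\begin{equation}
\label{e:far}
\dist(r_1,gr_2)\geq2n.
\end{equation}
Fix such a $g$. As $W_g$ is infinite and connected, it contains a ray $R$ starting at $r_1$. Let $Q$ be a shortest path in $W_g$ from $gr_2$ to $R$. Then $R\cup Q$ is a tree in $W_g$.

The finite trees $C_1$ and $gC_2$ are disjoint from each other and from $W_g$. Attach them to $R\cup Q$ by the edges underlying $e_1$ and $ge_2$. This produces a tree $T$ consisting of a ray with finitely many edges added, so $T$ is one-ended. By Lemma \ref{l:contour}(i), the excursion of $e_1$ is the same in $T$ as in $T(y_1)$, and the excursion of $ge_2$ is the same in $T$ as in $T(gy_2)$. These two excursions have no dart in common.

Define $y\in Z$ by $T(y)=T$, with the labels of $y_1$ on the first excursion, the labels of $gy_2$ on the second, and the label $\varnothing$ on all other darts.

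Let $h\in\Omega$. If $h$ is a vertex of $T(y_1)$, then $h\in C_1$, and the darts with tail $h$ and their labels are the same in $y$ as in $y_1$. If not, then $h$ lies in none of $C_1$, $gC_2$ and $W_g$, so it is not a vertex of $T$ either. In both cases $y(h)=y_1(h)$. Symmetrically, $y$ agrees with $gy_2$ on $g\Omega$.

It remains to check admissibility. Up to exchanging $u_1$ and $u_2$, the contour word of $y$ is
\[
\cdots\varnothing\,\varnothing\;u_1\;\varnothing^N\,u_2\;\varnothing\,\varnothing\cdots
\]
for some $N\geq0$. One excursion begins and ends at $r_1$, and the other begins and ends at $gr_2$. The $N$ darts between them therefore form a walk joining these two vertices. By \eqref{e:far}, we get $N\geq2n$. Lemma \ref{l:padding}, with $k=3$, shows that the contour word lies in $P_3$.
\end{proof}

\section{Proof of the main result}
\label{s:proof}

We first pass from a subgroup to the whole group.

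\begin{lemma}
\label{l:induction}
Let $H$ be a subgroup of $G$. If there is a topologically mixing non-surjunctive subshift over $H$, then there is one over $G$.
\end{lemma}

\begin{proof}
Let $X\subset A^H$ be topologically mixing, and let $\tau\colon X\to X$ be an injective cellular automaton which is not onto. For $x\in A^G$ and $g\in G$, define $x^g\in A^H$ by $x^g(h)=x(gh)$. Put
\[
\widetilde X=\{x\in A^G : x^g\in X\text{ for all }g\in G\},\qquad\widetilde\tau(x)(g)=\tau(x^g)(1_H).
\]
Then $\widetilde X$ is closed and $G$-invariant, and $\widetilde\tau$ is continuous and $G$-equivariant. The $H$-equivariance of $\tau$ gives $\widetilde\tau(x)^g=\tau(x^g)$, so $\widetilde\tau$ maps $\widetilde X$ into itself.

Choose a set $R$ of representatives for the cosets $gH$. The map $x\mapsto(x^r)_{r\in R}$ identifies $\widetilde X$ with $X^R$, and under this identification $\widetilde\tau$ acts as $\tau$ on each factor. Hence $\widetilde X$ is a subshift on which $\widetilde\tau$ is injective and not onto.

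To prove mixing, let $x_1,x_2\in\widetilde X$ and let $\Omega\subset G$ be finite. Enlarging $\Omega$, we may assume that $\Omega=R_0\Delta$, where $R_0\subset R$ and $\Delta\subset H$ are finite. Since $X$ is mixing, there is a finite set $F\subset H$ with the following property. For all $r,r'\in R_0$ and $h\in H\setminus F$, some $z\in X$ satisfies
\begin{equation}
\label{e:z}
z(\delta)=x_1(r\delta)\quad\text{and}\quad z(h\delta)=x_2(r'\delta)\qquad\text{for all }\delta\in\Delta.
\end{equation}

Take $g$ outside the finite set $R_0FR_0^{-1}$. We define $x$ on each coset separately. On a coset that misses $g\Omega$, let $x$ agree with $x_1$. On a coset that meets $g\Omega$ and misses $\Omega$, let $x$ agree with $gx_2$.

Any remaining coset can be written as $rH=gr'H$ for unique $r,r'\in R_0$. It meets $\Omega$ in $r\Delta$ and $g\Omega$ in $gr'\Delta$. The element $h=r^{-1}gr'$ lies in $H\setminus F$, and we set $x^r=z$, with $z$ as in \eqref{e:z}. For $\delta\in\Delta$, this gives $x(r\delta)=x_1(r\delta)$ and
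\[
x(gr'\delta)=z(h\delta)=x_2(r'\delta)=(gx_2)(gr'\delta).
\]
The resulting configuration $x$ belongs to $\widetilde X$ and satisfies \eqref{e:mixing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
That (a) implies (b) is a standard counting argument, which we recall. Let $\tau\colon X\to X$ be an injective cellular automaton. Let $K$ be a finite subgroup of $G$ containing memory sets for $\tau$ and for $\tau^{-1}\colon\tau(X)\to X$. For $x\in X$, the restrictions $x|_K$ and $\tau(x)|_K$ determine each other. Thus the finite sets $\tau(X)_K\subset X_K$ have the same cardinality, and so they are equal. As $G$ is locally finite, every finite subset of $G$ lies in such a subgroup $K$. Since $\tau(X)$ is closed, it follows that $\tau(X)=X$.

Clearly (b) implies (c).

Finally, assume that $G$ is not locally finite. If $G$ has an element of infinite order, let $H\cong\Z$ be the subgroup it generates. Theorem \ref{t:linear} gives a topologically mixing non-surjunctive subshift over $H$. If $G$ is a torsion group, let $H$ be an infinite finitely generated subgroup. It is one-ended by Subsection \ref{ss:ends}, so Propositions \ref{p:tree-nonsurj} and \ref{p:tree-mixing} give such a subshift over $H$. In either case, Lemma \ref{l:induction} shows that (c) fails.
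\end{proof}

\section{Small gap functions over $\Z$}
\label{s:small}

For Proposition \ref{p:log}, we estimate the number of words of $X$ in two ways. Gluing words to one another gives an upper bound in terms of the entropy. Inserting a word that is missing from a proper subshift gives a lower bound.

\begin{proof}[Proof of Proposition \ref{p:log}]
Put $h=\ent(X)$, $a(n)=|L_n(X)|$ and $\gamma(n)=\lceil c\log n\rceil$. Throughout, $n$ is large enough that $f(m)\leq\gamma(m)\leq m$ for all $m\geq n$.

Define $n_0=n$ and $n_{j+1}=2n_j+\gamma(n_j)$. Gluing two words of length $n_j$ shows that $a(n_{j+1})\geq a(n_j)^2$. Therefore
\[
\log a(n)\leq\frac{n_j}{2^j}\cdot\frac{\log a(n_j)}{n_j}\qquad\text{for all }j\geq0.
\]
Since $n_i\leq3^in$ for all $i$, we have
\[
\frac{n_j}{2^j}=n+\sum_{i<j}\frac{\gamma(n_i)}{2^{i+1}}\leq n+c\log n+c\log3+1.
\]
Letting $j$ tend to infinity, we obtain a constant $C_1$ such that
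\begin{equation}
\label{e:upper}
a(n)\leq C_1\,n^{ch}e^{hn}\qquad\text{for all large }n.
\end{equation}

Suppose that $X'\subsetneq X$ is a subshift of entropy $h$. Choose a word $p\in L(X)\setminus L(X')$, of length $\ell$ say. Put $N=\gamma(3n)$, and take $n$ so large that $\ell\leq n$ and $N+\ell\leq2n$. Let $i$ be a multiple of $N+\ell$ with $1\leq i\leq n-1$. For each $u\in L_i(X')$ and $v\in L_{n-i}(X')$, two successive gluings produce a word
\[
u\,w\,p\,w'\,v\in L(X),\qquad|w|=|w'|=N,
\]
of length $m=n+2N+\ell$. For fixed $i$, different pairs $(u,v)$ give different words. By \eqref{e:entropy}, there are at least $e^{hi}e^{h(n-i)}=e^{hn}$ such pairs.

Words arising from two values $i<i'$ are also different. Indeed, a word arising from $i$ contains $p$ within its first $i+N+\ell\leq i'$ letters, whereas the first $i'$ letters of a word arising from $i'$ form a word of $L(X')$. Combining this count with \eqref{e:upper}, we get
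\[
\left\lfloor\frac{n-1}{N+\ell}\right\rfloor e^{hn}\leq a(m)\leq C_1(5n)^{ch}e^{h(n+2N+\ell)}\leq C_2\,n^{3ch}e^{hn},
\]
where $C_2$ does not depend on $n$. This is impossible for large $n$, because $N=O(\log n)$ and $3ch<1$.

Hence every proper subshift of $X$ has entropy less than $h$. If $\tau\colon X\to X$ is an injective cellular automaton, then $\tau(X)$ has entropy $h$, so $\tau(X)=X$.
\end{proof}

For the automata \eqref{e:tau}, the linear order of the gap in Theorem \ref{t:linear} cannot be improved.

\begin{proposition}
\label{p:optimal}
Let $X\subset A_k^\Z$ be a subshift with $\tau_k(X)\subset X$. If $X$ has a gap function $f$ with $f(n)=o(n)$, then $\tau_k(X)=X$.
\end{proposition}

\begin{proof}
Let $p\in L(X)$ have length $\ell\geq1$. Choose an integer $D>\ell$ with $D-\ell\geq f(kD)$. Gluing $k-1$ times, we find $x\in X$ in which $p$ occurs on each of the intervals $[jD+1,jD+\ell]$, for $0\leq j\leq k-1$. By \eqref{e:tau}, we have $j\in\tau_k^D(x)(i)$ if and only if $j\in x(i+jD)$. So $p$ occurs in $\tau_k^D(x)$ on the interval $[1,\ell]$. As $\tau_k^D(x)\in\tau_k(X)$, this proves that $L(X)\subset L(\tau_k(X))$.
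\end{proof}

\begin{remark}
Every subshift with a gap function of order $o(\log n)$ satisfies the hypothesis of Proposition \ref{p:log}. The question left open here is whether a gap function of order $o(n)$ is enough to force surjunctivity.
\end{remark}

\end{document}
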